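\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Li}{\mathcal{L}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\nor}{nor}
\DeclareMathOperator{\Nor}{Nor}
\DeclareMathOperator{\reach}{reach}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{A short proof of the rotational Crofton formula\\ for sets of positive reach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The rotational Crofton formula of Svane and Jensen gives the mean generalized curvature measures, and hence the mean Minkowski tensors, of the sections of a set of positive reach by subspaces through the origin. We prove it by averaging the local Steiner formulae of the sections. One application of the area formula computes this average, and the rotational formula is read off from the expansion of a $d\times d$ determinant. No currents or differential forms are needed. We also show that the transversality hypothesis of the original theorem holds automatically.
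\end{abstract}

\section{Introduction}

Local stereology draws conclusions about a spatial object from sections that contain a reference point, such as the nucleus of a cell \cite{jensen}. With the reference point as origin, the expected value of a measurement on an isotropic section of $X\subseteq\R^d$ is proportional to
\begin{equation}\label{intro}
\int_{\Li_j^d}\Psi_L(X\cap L)\,\di L,
\end{equation}
where $L$ runs through the $j$-dimensional linear subspaces and $\Psi_L$ is the quantity measured in $L$. One would like to describe \eqref{intro} directly in terms of $X$.

For sets of positive reach and intrinsic volumes $\Psi_L$, this was achieved by Jensen and Rataj \cite{JR}, who used slices of currents. Tensors that depend on position only were treated in \cite{AZJ}. Svane and Jensen \cite[Theorem 3.1]{SJ} allowed $\Psi_L$ to be the integral of any locally bounded function of subspace, position and normal direction against a generalized curvature measure. Their theorem thus covers Minkowski tensors of every rank. The counterpart for affine sections is due to Rataj \cite{rataj}. For the converse problem of finding a $\Psi_L$ with a prescribed average, see \cite{DK} and the references there.

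The proof in \cite{SJ} works with the normal cycles of the sections. It takes from \cite{JR} four lemmas, on exceptional sets, multiplicities, orientations and a Jacobian between Grassmannians, as well as the evaluation of a pulled-back Lipschitz--Killing form. The purpose of the present paper is to give a proof that needs none of these.

We average the volumes of the local parallel sets of $X\cap L$ in $L$, and extract the curvature measures only afterwards. A point of $L$ close to $X\cap L$ can be written as
\[
x+tP_Ln,
\]
where $x\in X\cap L$, $n$ is a unit normal of $X$ at $x$, and $P_L$ is the orthogonal projection onto $L$. The parallel sets of the sections are therefore parametrized by the normal bundle of $X$ itself, and we never need the tangent spaces or principal curvatures of a section. The Jacobian of the parametrization is a polynomial in $t$, whose coefficients yield the formula for all orders at once. Multiplicities cause no trouble, because normal cones are convex. Apart from the area formula, we quote only the basic facts on a single set of positive reach listed in Section \ref{curv}.

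Several ingredients have precedents. Zähle \cite{zahle} obtained her representation of the curvature measures from the area formula for $x+tn$, and our computation is a sectional version of hers. Building $L$ from an auxiliary $(j-1)$-dimensional subspace is a device of \cite{JR,SJ}, and our integrability estimate is a variant of the one in \cite{SJ}. The description of the normals of an intersection goes back to Federer \cite[Theorem 4.10]{federer59}. We reprove the case we need by the penalty method for Lagrange multipliers \cite{mcshane}. Results on the almost everywhere uniqueness of such representations of normals appear in \cite{JR,zahle99,HR}.

Section \ref{notation} fixes the notation. Section \ref{rot} states the general formula and specializes it to Minkowski tensors. The general formula is proved in the Appendix.

\section{Notation and definitions}\label{notation}

Throughout, $1\le j<d$, and measurable means Borel measurable.

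\subsection{Grassmann manifolds}

We write $S(L)$ for the unit sphere of a subspace $L$ and put $\pi(x|L)=P_Lx/|P_Lx|$. For a subspace $M$ and $x\notin M$, let $M^x=M+\R x$. Spheres and subspaces carry their Hausdorff measures, and $\sigma_m=\Ha^{m-1}(S^{m-1})$. The invariant measure on the Grassmannian $\Li_j^d$ is normalized to have total mass
\[
c_{d,j}=\frac{\sigma_d\cdots\sigma_{d-j+1}}{\sigma_j\cdots\sigma_1},\qquad c_{d,0}=1,
\]
so that
\begin{equation}\label{const}
c_{d,j-1}\,\sigma_{d-j+1}=\sigma_j\,c_{d,j}=\sigma_d\,c_{d-1,j-1}.
\end{equation}
For $x\ne o$, let $\Li_j^x$ be the set of all $L\in\Li_j^d$ containing $x$. We identify it with the Grassmannian $\Li_{j-1}^{x^\perp}$ of $x^\perp$ through $L=M^x$. This gives it a measure of total mass $c_{d-1,j-1}$.

We need two standard identities for measurable $f\ge0$:
\begin{align}
\int_{\Li_{j-1}^d}\int_{S(M^\perp)}f(M^u,u)\,\di u\,\di M&=\int_{\Li_j^d}\int_{S(L)}f(L,u)\,\di u\,\di L,\label{flag}\\
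\int_{\Li_{j-1}^d}f(M^x)\,|P_{M^\perp}x|^{j-d}\,\di M&=\frac{\sigma_j}{2}\,|x|^{j-d}\int_{\Li_j^x}f(L)\,\di L,\qquad x\neq o.\label{weight}
\end{align}
In each of them, the two sides define invariant measures on the same compact homogeneous space. The group is $O(d)$ in \eqref{flag} and the stabilizer of $x$ in \eqref{weight}. So it suffices to compare total masses. For \eqref{flag} they agree by \eqref{const}. For \eqref{weight} with $f=1$, both sides are constant multiples of $|x|^{j-d}$, and we integrate them over the unit ball. On the left, polar coordinates in $M^\perp$ give $c_{d,j-1}\sigma_{d-j+1}\sigma_j/(2j)$. On the right we get $c_{d-1,j-1}\sigma_d\sigma_j/(2j)$. These agree by \eqref{const}.

Taking $f=1$ in \eqref{weight} also shows that, for a unit vector $e$ in any Euclidean space and $m\ge2$,
\begin{equation}\label{integrable}
V\mapsto|P_Ve|^{1-m}\quad\text{is integrable over the $m$-dimensional subspaces $V$.}
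\end{equation}

We use the generalized sine $\G(L,A)$ of two subspaces in its Gram determinant form. If $b_1,\dots,b_m$ is an orthonormal basis of $A^\perp$, then $\G(L,A)$ is the $m$-volume of the parallelepiped spanned by $P_Lb_1,\dots,P_Lb_m$, that is,
\begin{equation}\label{sine}
\G(L,A)^2=\det\big(\langle P_Lb_i,b_l\rangle\big)_{i,l=1}^m .
\end{equation}
In particular, $\G(L,A)\le|P_Lb_1|$, and $\G(L,A)=0$ if $m>\dim L$.

\subsection{Generalized curvature measures}\label{curv}

The reach of a compact set $X$ is the supremum of the numbers $R$ for which each point at distance less than $R$ from $X$ has exactly one nearest point in $X$. The non-empty compact sets of positive reach form the class $\mathcal{PR}^d$. The normal cone $\Nor(X,x)$ is the polar of the tangent cone of $X$ at $x\in X$. It is closed and convex, and it contains $-\nabla f(x)$ whenever a smooth function $f$ attains its minimum over $X$ at $x$. The unit normal bundle is
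\[
\nor X=\{(x,n)\mid x\in X,\ n\in\Nor(X,x),\ |n|=1\}.
\]
Let $X\in\mathcal{PR}^d$ and $0<R<\reach X$. We use the following three facts.

\medskip\noindent\textbf{Nearest points} \cite[Theorem 4.8]{federer59}.
The set $\nor X$ is a compact subset of $\partial X\times S^{d-1}$. If $(x,n)\in\nor X$ and $0<t<R$, then $x$ is the unique point of $X$ nearest to $x+tn$.

\medskip\noindent\textbf{Tangent spaces} \cite{zahle}.
The set $\nor X$ is $(d-1)$-rectifiable and $\Ha^{d-1}(\nor X)<\infty$. At almost every $(x,n)$, its tangent space has an orthonormal basis
\begin{equation}\label{basis}
(\cos\theta_i\,a_i,\ \sin\theta_i\,a_i),\qquad i=1,\dots,d-1.
\end{equation}
Here $\theta_i\in(-\frac\pi2,\frac\pi2]$, and the principal directions $a_i$ form an orthonormal basis of $n^\perp$. These may be chosen measurably in $(x,n)$. The principal curvatures $\kappa_i=\tan\theta_i$ lie in $[-1/R,\infty]$. For $I\subseteq\{1,\dots,d-1\}$ we put
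\[
A_I=\spn\{a_i\mid i\notin I\},\qquad
K_I=\prod_{i\in I}\sin\theta_i\prod_{i\notin I}\cos\theta_i=\frac{\prod_{i\in I}\kappa_i}{\prod_{i=1}^{d-1}\sqrt{1+\kappa_i^2}}.
\]

\medskip\noindent\textbf{Local Steiner formula} \cite{zahle}.
Let $Y$ be a compact set of positive reach in $L\in\Li_j^d$. Its generalized curvature measures $\Lambda_k^L(Y;\cdot)$, $0\le k<j$, are the finite signed measures on $Y\times S(L)$ determined by
\begin{equation}\label{steiner}
\int_{\{z\in L\,\mid\,0<d(z,Y)<\eps\}}f\Big(p(z),\frac{z-p(z)}{|z-p(z)|}\Big)\di z=\sum_{k=0}^{j-1}\frac{\sigma_{j-k}}{j-k}\,\eps^{j-k}\int f\,\di\Lambda_k^L(Y;\cdot)
\end{equation}
for bounded measurable $f$ and $0<\eps<\reach Y$. Here $p(z)$ is the point of $Y$ nearest to $z$. The measures are zero if $Y=\emptyset$.

\medskip
For a locally bounded measurable function $\psi$ on $\{(L,x,n)\mid L\in\Li_j^d,\ x\in L,\ n\in S(L)\}$, define
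\[
\Psi_{k,L}^\psi(Y)=\int\psi(L,x,n)\,\Lambda_k^L(Y;\di(x,n)).
\]

Finally, we recall the area formula \cite[3.2.20, 3.2.22]{federer69}. If $\Theta$ is a locally Lipschitz map from an $m$-rectifiable Borel set $W$ to a Euclidean space, with Jacobian $J\Theta$, and $g\ge0$ is measurable, then
\[
\int_Wg\,J\Theta\,\di\Ha^m=\int\sum_{w\in\Theta^{-1}(y)}g(w)\,\Ha^m(\di y).
\]
It implies that almost all fibres of $\Theta$ are countable. On $W=\nor X\times(0,R)$, the measure $\Ha^d$ is the product of $\Ha^{d-1}$ and Lebesgue measure \cite[3.2.23]{federer69}.

\subsection{Minkowski tensors}

Products and powers of vectors are symmetric tensor products, and $Q(V)$ denotes the metric tensor of a subspace $V$. For integers $r,s\ge0$, the Minkowski tensor $\Phi_{k,L}^{r,s}$ is the functional $\Psi^\psi_{k,L}$, taken coordinatewise, with
\begin{equation}\label{tensor}
\psi(L,x,n)=\frac{\sigma_{j-k}}{r!\,s!\,\sigma_{j-k+s}}\,x^rn^s.
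\end{equation}

\section{Rotational Crofton formulae}\label{rot}

\subsection{A general rotational formula}

Call $L\in\Li_j^d$ \emph{transversal} to $X$ if there is no $(x,n)\in\nor X$ with $x\in L$ and $n\perp L$. In \cite{SJ} it is assumed that $o\notin\partial X$ and that almost all $L$ are transversal.\footnote{Condition (ii) in the arXiv version of \cite{SJ} reads $n\perp x$ in place of $n\perp L$. That is a stronger hypothesis, so Theorem \ref{main} covers both readings.} The first assumption cannot be dropped \cite[Remark 3.2]{SJ}. The second was known to hold for convex bodies and for almost all translates of a given set \cite[Proposition 1]{JR}. In fact it follows from the first.

\begin{prop}\label{transversal}
If $X\in\mathcal{PR}^d$ and $o\notin\partial X$, then almost all $L\in\Li_j^d$ are transversal to $X$.
\end{prop}

We can therefore state \cite[Theorem 3.1]{SJ} without it.

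\begin{thm}\label{main}
Let $X\in\mathcal{PR}^d$ with $o\notin\partial X$, let $0\le k<j<d$, and let $\psi$ be locally bounded and measurable. Then $X\cap L$ has positive reach for almost all $L\in\Li_j^d$, and
\begin{align}\label{formula}
\int_{\Li_j^d}\Psi_{k,L}^\psi(X\cap L)\,\di L
={}&\frac1{\sigma_{j-k}}\int_{\nor X}\frac1{|x|^{d-j}}\sum_{|I|=j-1-k}\frac{\prod_{i\in I}\kappa_i}{\prod_{i=1}^{d-1}\sqrt{1+\kappa_i^2}}\\
&\times\int_{\Li_j^x}\psi\big(L,x,\pi(n|L)\big)\frac{\G(L,A_I)^2}{|P_Ln|^{j-k}}\,\di L\,\Ha^{d-1}(\di(x,n)).\nonumber
\end{align}
Both sides converge absolutely. The integrand on the right is taken to be zero where $P_Ln=o$.
\end{thm}

Both results are proved in the Appendix. Proposition \ref{transversal} serves only to remove the extra hypothesis, and a reader who wants the theorem as stated in \cite{SJ} can skip its proof.

\subsection{Rotational Crofton formulae for Minkowski tensors}

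Inserting \eqref{tensor} in \eqref{formula} gives the rotational average of $\Phi_{k,L}^{r,s}$ for all $k$, $r$ and $s$. For $k=j-1$, the inner integral was evaluated in \cite[Theorem 3.4]{SJ}. We include that computation in a compact form. Write $n=n_1+n_2$ with $n_1\in\R x$ and $n_2\perp x$, and put $\alpha=|n_2|$. Let $(a)_l=a(a+1)\cdots(a+l-1)$.

\begin{cor}\label{hyper}
Let $X\in\mathcal{PR}^d$ with $o\notin\partial X$, and let $1<j<d$. Then
\[
\int_{\Li_j^d}\Phi_{j-1,L}^{r,s}(X\cap L)\,\di L=\frac{c_{d-1,j-1}}{r!\,s!\,\sigma_{s+1}}\int_{\nor X}\frac{x^rH_s(x,n)}{|x|^{d-j}}\,K_\emptyset\,\Ha^{d-1}(\di(x,n)),
\]
where $H_s$ is continuous and, for $\alpha<1$,
\begin{align*}
H_s(x,n)=\sum_{a+b+2l=s}&\frac{s!}{a!\,b!\,(2l)!}\,
\frac{(\frac12)_l\,(\frac{d-j}2)_l\,(\frac{j-1}2)_{b+l}}{(\frac{d-2}2)_l\,(\frac{d-1}2)_{b+2l}}\;
n_1^a\,n_2^b\,\big(\alpha^2Q(x^\perp)-n_2^2\big)^l\\
&\times{}_2F_1\big(\tfrac{s-1}2,\tfrac{d-j}2+l;\tfrac{d-1}2+b+2l;\alpha^2\big).
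\end{align*}
\end{cor}

\begin{proof}
Since $\G(L,A_\emptyset)=|P_Ln|$, Theorem \ref{main} gives the first formula with $H_s$ equal to the mean of $(P_Ln)^s|P_Ln|^{1-s}$ over $L=M^x$, where $M$ is uniform in $\Li_{j-1}^{x^\perp}$. This mean is continuous in $(x,n)$.

Write $n_2=\alpha e$ with $e\in S(x^\perp)$. The variable $\tau=1-|P_Me|^2$ has the beta distribution with parameters $\frac{d-j}2$ and $\frac{j-1}2$, and
\[
P_Ln=n_1+(1-\tau)n_2+\alpha\sqrt{\tau(1-\tau)}\,\omega,\qquad|P_Ln|^2=1-\alpha^2\tau.
\]
By invariance, $\omega$ is uniform on $S(x^\perp\cap e^\perp)$ and independent of $\tau$. The odd powers of $\omega$ have mean zero, and $\omega^{2l}$ has mean $(Q(x^\perp)-e^2)^l(\frac12)_l/(\frac{d-2}2)_l$. Expand $(P_Ln)^s$ by the multinomial theorem. What remains is the mean of $\tau^l(1-\tau)^{b+l}(1-\alpha^2\tau)^{(1-s)/2}$, which is Euler's integral for the stated hypergeometric function.
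\end{proof}

\begin{rem}
The form given in \cite{SJ} arises by expressing $n_1$, $n_2$ and $Q(x^\perp)$ through $x$, $n$ and $Q(\R^d)$. In the arXiv version, the exponent of $|x|$ in that formula should contain $2(a+b)$ in place of $a+b$, as homogeneity shows.
\end{rem}

\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{thm}{0}

Fix $X\in\mathcal{PR}^d$ with $o\notin\partial X$, and fix $0<R<\reach X$. For $L\in\Li_j^d$ and $z\in L$, a \emph{lift} of $z$ in $L$ is a triple $(x,n,t)\in\nor X\times(0,R)$ such that
\[
x\in L,\qquad z=x+tP_Ln.
\]
Let $T_L$ be the set of points of $L$ that have a lift. For $\delta\ge0$, put
\[
U_\delta=\{L\in\Li_j^d\mid|P_Ln|>\delta\text{ for all }(x,n)\in\nor X\text{ with }x\in L\}.
\]
Since $\nor X$ is compact, the sets $U_\delta$ are open, and as $\delta\downarrow0$ they increase to the set $U_0$ of transversal subspaces.

\begin{lem}\label{lift}
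Let $L\in\Li_j^d$ and $z\in L$.
\begin{itemize}
\item[(a)] If $(x,n,t)$ is a lift of $z$, then $x$ is the unique point of $X\cap L$ nearest to $z$. A point with two different lifts has uncountably many.
\item[(b)] If $L\in U_\delta$ and $0<d(z,X\cap L)<\delta R$, then $z$ has a lift. Hence $X\cap L$ has reach at least $\delta R$ in $L$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The point $y=x+tn$ satisfies $P_Ly=z$, so $|y-x'|^2=|y-z|^2+|z-x'|^2$ for all $x'\in L$. As $x$ is the unique point of $X$ nearest to $y$, it is the unique point of $X\cap L$ nearest to $z$. Thus all lifts of $z$ have the same $x$. Through $v=tn$, they correspond to the non-zero elements of the convex set
\[
\{v\in\Nor(X,x)\mid|v|<R,\ P_Lv=z-x\}.
\]

(b) Let $\rho=d(z,X\cap L)$. For $m=1,2,\dots$, let $x_m$ minimize $|x-z|^2+m|P_{L^\perp}x|^2$ over $x\in X$. The minimum is at most $\rho^2$, so along a subsequence $x_m\to x\in X\cap L$ with $|z-x|=\rho$. By minimality,
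\[
v_m=z-x_m-mP_{L^\perp}x_m\in\Nor(X,x_m),
\]
and $P_Lv_m\to z-x\ne o$. Along a further subsequence, $v_m/|v_m|\to n$, where $(x,n)\in\nor X$. Then $|P_Ln|>\delta$, so $|v_m|\to t:=\rho/|P_Ln|<R$ and $z-x=tP_Ln$.
\end{proof}

For $z\in T_L$, let $p_L(z)$ be the point of $X\cap L$ nearest to $z$. The graph of $(L,z)\mapsto p_L(z)$ is $\sigma$-compact, so this map and its domain are measurable.

Let $\mu$ be the measure $|x|^{j-d}\,\di L\,\Ha^{d-1}(\di(x,n))$ on the triples $(L,x,n)$ with $(x,n)\in\nor X$ and $L\in\Li_j^x$. It is finite because $o\notin\partial X$. On these triples, define the polynomial
\[
\Delta(t)=\sum_{I\subseteq\{1,\dots,d-1\}}t^{|I|}\,K_I\,\G(L,A_I)^2 .
\]

\begin{lem}\label{key}
We have $\Delta\ge0$ on $(0,R)$. If $h$ is measurable and either non-negative or bounded, then
\begin{equation}\label{keyformula}
\int_{\Li_j^d}\int_{T_L}h(L,z)\,\di z\,\di L=\int\!\!\int_0^Rh(L,x+tP_Ln)\,\Delta(t)\,\di t\,\mu(\di(L,x,n)).
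\end{equation}
\end{lem}

\begin{proof}
\emph{The determinant.} In the orthonormal basis $a_1,\dots,a_{d-1},n$, let
\[
C=\diag(\cos\theta_1,\dots,\cos\theta_{d-1},0),\qquad S=\diag(t\sin\theta_1,\dots,t\sin\theta_{d-1},1).
\]
The columns of $C+P_LS$ are $\cos\theta_i\,a_i+t\sin\theta_i\,P_La_i$ and $P_Ln$. Expand the determinant by multilinearity, and let $I$ be the set of columns in which the second summand is chosen. The corresponding term is $t^{|I|}K_I$ times the principal minor of $P_L$ belonging to $n$ and $a_i$, $i\in I$. These vectors form a basis of $A_I^\perp$, so \eqref{sine} gives
\begin{equation}\label{det}
\det(C+P_LS)=\Delta(t).
\end{equation}
For $0<t<R$, the diagonal matrix $D=C+S$ has positive diagonal entries, and
\[
(C+P_LS)D^{-1}=P_L+P_{L^\perp}CD^{-1}.
\]
With respect to $L\oplus L^\perp$, the right side is block triangular. Its diagonal blocks are the identity and a compression of the positive semidefinite matrix $CD^{-1}$. Hence $\Delta(t)\ge0$.

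\emph{The change of variables.} Since $\mu$ is finite and $\Delta$ is bounded, we may assume $h\ge0$. Fix $M\in\Li_{j-1}^d$. For $(x,n,t)\in\nor X\times(0,R)$ with $x\notin M$, put $u=\pi(x|M^\perp)$, $L=M^x$, $y=x+tn$, and
\[
\Theta(x,n,t)=\big(u,\ P_My,\ \langle y,u\rangle\big)\in S(M^\perp)\times M\times\R.
\]
This is the restriction of a smooth map. Regard a point $(u,z',\lambda)$ of the target as the pair $(u,z)$ with $z=z'+\lambda u\in M^u$. The fibre of $\Theta$ over $(u,z)$ then consists of the lifts of $z$ in $M^u$ that satisfy $\langle x,u\rangle>0$. By Lemma \ref{lift}(a), a fibre with more than one point is uncountable. So almost every fibre has at most one point.

Let a dot denote the derivative in a tangent direction. Then $\dot u=P_{L^\perp}\dot x/|P_{M^\perp}x|$. The tangent space $L^\perp\times M\times\R$ of the target is isometric to $L^\perp\oplus M\oplus\R u=\R^d$, and with this identification
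\[
\dot\Theta=\dot u+P_L\dot y+\langle y,\dot u\rangle u.
\]
The last term comes from a shear of $\R^d$ and does not affect the determinant. As $\dim L^\perp=d-j$, the Jacobian of $\Theta$ is $|P_{M^\perp}x|^{j-d}$ times that of the linear map
\[
(\dot x,\dot n,\dot t)\mapsto P_{L^\perp}\dot x+P_L\dot y=\dot x+tP_L\dot n+\dot t\,P_Ln.
\]
This map sends the orthonormal basis formed by \eqref{basis} and the $t$-direction to the columns of $C+P_LS$. By \eqref{det}, $J\Theta=|P_{M^\perp}x|^{j-d}\Delta(t)$, and the area formula reads
\begin{align*}
\int_{S(M^\perp)}&\int_{T_{M^u}}\one\{\langle p_{M^u}(z),u\rangle>0\}\,h(M^u,z)\,\di z\,\di u\\
&=\int_{\nor X}\one\{x\notin M\}\,|P_{M^\perp}x|^{j-d}\int_0^Rh(M^x,x+tP_{M^x}n)\,\Delta(t)\,\di t\,\Ha^{d-1}(\di(x,n)),
\end{align*}
with $\Delta$ evaluated at $L=M^x$.

Now integrate over $M$. By \eqref{weight}, the right side becomes $\sigma_j/2$ times the right side of \eqref{keyformula}. On the left we use \eqref{flag}. Since $p_L(z)\in\partial X$ is a non-zero vector of $L$, the indicator has integral $\sigma_j/2$ over $u\in S(L)$. So we get $\sigma_j/2$ times the left side of \eqref{keyformula}.
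\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{transversal}, almost every $L$ lies in some $U_\delta$ with $\delta>0$, and then $X\cap L$ has positive reach by Lemma \ref{lift}(b). Only the values of $\psi$ with $x\in X$ matter, so we may assume $|\psi|\le1$. For $0\le k<j$, put
\[
w_k=\sum_{|I|=j-1-k}K_I\frac{\G(L,A_I)^2}{|P_Ln|^{j-k}},\qquad
F_k(\psi)=\frac1{\sigma_{j-k}}\int\psi\big(L,x,\pi(n|L)\big)\,w_k\,\di\mu,
\]
with $w_k=0$ where $P_Ln=o$. Thus $F_k(\psi)$ is the right side of \eqref{formula}. Since $\G(L,A_I)=0$ for $|I|\ge j$,
\begin{equation}\label{coeff}
\Delta(t)=\sum_{k=0}^{j-1}t^{j-1-k}\,|P_Ln|^{j-k}\,w_k.
\end{equation}

\emph{Step 1: $w_k$ is $\mu$-integrable.} We have $|K_I|\le1$ and $\G(L,A_I)\le|P_Ln|\le1$. So each term of $w_k$ is at most $|P_Ln|^{2-j}$ in absolute value, which settles the case $j\le2$. For $j\ge3$, choose $e\in S(x^\perp)$ with $n\in\spn\{x,e\}$, and write $L=M^x$ with $M\in\Li_{j-1}^{x^\perp}$. With $\alpha=\langle n,e\rangle$,
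\[
|P_Ln|^2=1-\alpha^2+\alpha^2|P_Me|^2\ge|P_Me|^2.
\]
The integral of $|P_Me|^{2-j}$ over $M$ is finite by \eqref{integrable} and does not depend on $(x,n)$. This proves the claim.

\emph{Step 2: the formula holds if $\psi$ vanishes for $L\notin U_\delta$, where $\delta>0$.} For $0<\eps<\delta R$, apply Lemma \ref{key} to
\[
h(L,z)=\psi\Big(L,p_L(z),\frac{z-p_L(z)}{|z-p_L(z)|}\Big)\one\{0<|z-p_L(z)|<\eps\}.
\]
By Lemma \ref{lift}, for $L\in U_\delta$ the inner integral on the left of \eqref{keyformula} is the left side of the Steiner formula \eqref{steiner} for $X\cap L$. Taking $j$ different values of $\eps$ and solving the linear system shows that each $\Psi_{k,L}^\psi(X\cap L)$ is a bounded measurable function of $L\in U_\delta$.

On the right of \eqref{keyformula}, Lemma \ref{lift}(a) gives
\[
h(L,x+tP_Ln)=\psi\big(L,x,\pi(n|L)\big)\one\{t<\eps/|P_Ln|\},
\]
and $\eps/|P_Ln|<R$ for $L\in U_\delta$. Integrating \eqref{coeff} over $t$, we obtain
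\[
\sum_{k=0}^{j-1}\frac{\sigma_{j-k}}{j-k}\,\eps^{j-k}\int_{U_\delta}\Psi_{k,L}^\psi(X\cap L)\,\di L=\sum_{k=0}^{j-1}\frac{\sigma_{j-k}}{j-k}\,\eps^{j-k}F_k(\psi).
\]
Comparing coefficients gives \eqref{formula}.

\emph{Step 3: general $\psi$.} Put $\psi_\delta=\one\{L\in U_\delta\}\psi$. Step 2 applies to $\psi_\delta$, and hence also to $\psi_\delta\cdot\sgn\Psi_{k,L}^\psi(X\cap L)$. The latter choice gives
\[
\int_{U_\delta}|\Psi_{k,L}^\psi(X\cap L)|\,\di L\le\frac1{\sigma_{j-k}}\int|w_k|\,\di\mu
\]
for all $\delta>0$. So the left side of \eqref{formula} converges absolutely. Letting $\delta\downarrow0$ in the formula for $\psi_\delta$, dominated convergence shows that this side equals $F_k(\one\{L\in U_0\}\psi)$.

Finally, take $h=\one\{L\notin U_0\}$ in \eqref{keyformula}. The left side is zero, so the polynomial $\Delta$ vanishes identically for $\mu$-almost all triples with $L\notin U_0$. By \eqref{coeff}, so does $w_k$. Hence $F_k(\one\{L\in U_0\}\psi)=F_k(\psi)$.
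\end{proof}

\begin{proof}[Proof of Proposition \ref{transversal}]
Let $Z=\{(x,n)\in\nor X\mid\langle x,n\rangle=0\}$. The tangential derivative of the function $\langle x,n\rangle$ on $\nor X$ vanishes at almost every point of its zero set $Z$. By \eqref{basis}, this means that $\sin\theta_i\langle x,a_i\rangle=0$ for all $i$. At such a point, $x\in n^\perp$ is a linear combination of directions $a_i$ with $\theta_i=0$, so $(x,o)$ is a non-zero tangent vector of $\nor X$. It lies in the kernel of the differential of $q(x,n)=(x/|x|,n)$. Thus $q$ has Jacobian zero almost everywhere on $Z$, and the area formula gives $\Ha^{d-1}(q(Z))=0$.

The triples $(u,n,L)$ with $L\in\Li_j^d$, $u\in S(L)$ and $n\in S(L^\perp)$ form a compact smooth fibre bundle over the orthonormal pairs $(u,n)$. The fibre is $\Li_{j-1}^{d-2}$, of dimension $m=j(d-j)-(d-1)$. Locally, the part of the bundle above $q(Z)$ is the product of an $\Ha^{d-1}$-null set and an $m$-dimensional cube, so it is $\Ha^{j(d-j)}$-null. Its image under $(u,n,L)\mapsto L$ is therefore a null set in the $j(d-j)$-dimensional manifold $\Li_j^d$. This image contains every subspace that is not transversal to $X$.
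\end{proof}

\end{document}
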